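\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\sgn}{sgn}

\begin{document}

\title[Single commutators by halving]{A short proof that trace-zero elements of II$_1$ factors are commutators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dykema and Skripka proved that, in a II$_1$ factor, nilpotent elements and trace-zero normal elements with atomic distribution are single commutators. Wen, Fang and Yao extended this to all elements of trace zero. We give a short proof of the general theorem from the spectral theorem and comparison of projections. The key observation is that one symmetry halves the spectral diameters of the real and imaginary parts of an operator at the same time. The proof gives $x=[a,b]$ with $a$ normal, $\|a\|\le3$ and $\|b\|\le40\|x\|$. It also gives a dimension-free bound for matrices, with one factor normal.
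\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a II$_1$ factor with tracial state $\tau$, and write $[a,b]=ab-ba$. No separability is assumed.

\begin{thm}\label{main}
If $x\in M$ and $\tau(x)=0$, then $x=[a,b]$ for some $a,b\in M$ with $a$ normal, $\|a\|\le3$ and $\|b\|\le40\|x\|$.
\end{thm}

This contains all the commutator theorems of Dykema and Skripka \cite{DS}; see Corollary~\ref{cor}.

\subsection*{Previous results and proofs}
Fack and de la Harpe \cite{FH} showed that every trace-zero element of $M$ is a sum of ten commutators, and Marcoux \cite{Ma} reduced ten to two. Dykema and Skripka \cite{DS} obtained a single commutator in two cases. For trace-zero normal elements with atomic distribution, they used the Steinitz rearrangement theorem, a matrix ultraproduct and the hyperfiniteness of a crossed product. For nilpotent elements, they used a Jordan-type decomposition. They asked whether one commutator always suffices. It does, and the following proofs are known.

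\begin{itemize}
\item Wen, Fang and Yao \cite{WFY} answered the question by finding a finite partition of unity for which $x$ has zero diagonal. One of their factors is unitary. They deduce the existence of the partition from the self-adjoint case, a separate theorem of Cao, Fang and Yao \cite{CFY}.
\item Cui and Ma \cite{CM} gave a short reduction, by similarities and Rosenblum's theorem, to Marcoux's two-commutator theorem. Their argument also covers many $C^*$-algebras.
\item Wang \cite{Wa} obtained $\|a\|\|b\|\le K\|x\|$ with a very large absolute constant $K$, in fact in all finite von Neumann algebras. The proof for II$_1$ factors uses both \cite{WFY} and \cite{Ma}, together with a dichotomy according to the size of $\|x\|_2/\|x\|$.
\end{itemize}

For traceless $n\times n$ matrices, Johnson, Ozawa and Schechtman \cite{JOS} obtained $\|a\|\|b\|\le K_\varepsilon n^\varepsilon\|x\|$ with $a$ normal. Dimension-free bounds, without the requirement of normality, were proved by Shen, Wang and Zhi \cite{SWZ} and by Tran \cite{Tr}.

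\subsection*{What is new}
Each of the three general proofs above starts from a substantial earlier theorem. Ours uses no earlier result on commutators, averaging or paving, and it has no case distinctions. It consists of two short lemmas and explicit series for $a$ and $b$.

The new step is Lemma~\ref{half}, which splits a trace-zero operator into \emph{two} trace-zero diagonal blocks of \emph{half} the width. To our knowledge, the combination of a normal factor with a universal norm bound is also new, both in Theorem~\ref{main} and for matrices (Theorem~\ref{mat}).

The other ideas have precedents, and we prove everything we need from them. Cutting one self-adjoint operator spectrally and exchanging the pieces goes back to Dixmier \cite{Di}, and was used for commutators in \cite{FH}. Lemma~\ref{anti} belongs to the classical theory of two projections \cite{Ha}. Spreading the spectrum of $a$ over the plane according to nested partitions is the method of \cite{JOS}; an infinite version appears in \cite{Wa}. The integral \eqref{int} is Heinz's solution of Sylvester's equation \cite{He}.

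\subsection*{Background}
Besides the spectral theorem, we use three textbook facts about II$_1$ factors. Projections of equal trace are equivalent. A projection $p$ has subprojections of every trace in $[0,\tau(p)]$. A nonzero corner $pMp$ is a II$_1$ factor.

\section{Halving}

A \emph{symmetry} is a self-adjoint unitary.

\begin{lemma}\label{anti}
If $u,v\in M$ are symmetries of trace zero, then some symmetry $s\in M$ anticommutes with both.
\end{lemma}

\begin{proof}
The self-adjoint element $c=i[u,v]$ anticommutes with $u$ and $v$. Hence so does $r=\sgn(c)$, where $\sgn(0)=0$. It remains to extend $r$ over the kernel projection $q=1-r^2$ of $c$.

The projection $q$ commutes with $u$ and $v$, and $uq$ commutes with $vq$ because $cq=0$. So $q$ is the sum of four joint eigenprojections $q_{++},q_{+-},q_{-+},q_{--}$, indexed by the signs of $u$ and $v$. Since $\tau(ur^2)=\tau(rur)=-\tau(ur^2)$, we have $\tau(uq)=0$, and likewise $\tau(vq)=0$. Now
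\[
(u+v)q=2(q_{++}-q_{--}),\qquad (u-v)q=2(q_{+-}-q_{-+}).
\]
Taking traces shows that there are partial isometries $t_1$ from $q_{++}$ onto $q_{--}$ and $t_2$ from $q_{+-}$ onto $q_{-+}$. Each reverses both signs, so $s=r+t_1+t_1^*+t_2+t_2^*$ is as required.
\end{proof}

Define the \emph{width} of $x$ by
\[
w(x)=\diam\sigma(\re x)+\diam\sigma(\im x).
\]
For a compression $pxp$, spectra are taken in $pMp$. A self-adjoint $h$ of trace zero has $\min\sigma(h)\le0\le\max\sigma(h)$. Therefore
\begin{equation}\label{width}
\|x\|\le w(x)\le4\|x\|\qquad\text{if }\tau(x)=0.
\end{equation}

\begin{lemma}\label{half}
If $x\in M$ and $\tau(x)=0$, there are projections $p_+,p_-\in M$ of trace $\frac12$ with $p_++p_-=1$ such that
\[
\tau(p_\pm xp_\pm)=0,\qquad w(p_\pm xp_\pm)\le\tfrac12w(x).
\]
\end{lemma}

\begin{proof}
Let $h=\re x$, let $\alpha=\min\sigma(h)$ and $\beta=\max\sigma(h)$, and let $m$ be a median of the distribution of $h$ under $\tau$. Adding a suitable subprojection of $1_{\{m\}}(h)$ to $1_{(m,\infty)}(h)$ gives a projection $e$ of trace $\frac12$. It commutes with $h$, and
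\begin{equation}\label{median}
me+\alpha(1-e)\le h\le\beta e+m(1-e).
\end{equation}
Put $u=2e-1$, and construct $v$ in the same way from $\im x$. Take $s$ from Lemma~\ref{anti}, and let $p_\pm=\frac12(1\pm s)$.

Conjugation by $u$ changes the signs of $s$ and $sh$, so $\tau(s)=\tau(sh)=0$. Hence $\tau(p_\pm)=\frac12$ and $\tau(p_\pm hp_\pm)=0$.

Conjugation by $s$ exchanges $e$ and $1-e$. Adding \eqref{median} to its conjugate gives
\[
\alpha+m\le h+shs\le\beta+m.
\]
Since $p_\pm(h+shs)p_\pm=2p_\pm hp_\pm$, the spectrum of $p_\pm hp_\pm$ has diameter at most $\frac12(\beta-\alpha)$.

Both arguments apply equally to $\im x$, with $v$ in place of $u$.
\end{proof}

\section{Proof of Theorem \ref{main}}

\subsection*{Decomposition of $x$}
Let $P_0=\{1\}$. Obtain the partition of unity $P_{n+1}$ from $P_n$ by splitting each $p\in P_n$ as $p_++p_-$, applying Lemma~\ref{half} to the trace-zero element $pxp$ of $pMp$. Put
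\[
s_n=\sum_{p\in P_n}(p_+-p_-),\qquad x_n=\sum_{p\in P_n}pxp,\qquad d_n=x_n-x_{n+1}.
\]
The $s_n$ are commuting symmetries, $x_n$ commutes with $s_j$ for $j<n$, and $d_n=\frac12(x_n-s_nx_ns_n)$. Thus
\begin{equation}\label{rel}
d_n\text{ commutes with }s_0,\dots,s_{n-1}\text{ and anticommutes with }s_n.
\end{equation}
For $p\in P_n$ we have $w(pxp)\le2^{-n}w(x)$, so \eqref{width} gives
\[
\|d_n\|\le\|x_n\|\le4\cdot2^{-n}\|x\|.
\]
In particular, $x=\sum_{n\ge0}d_n$ in norm.

\subsection*{The element $a$}
Let $\lambda=2i/3$, and set
\[
a=\sum_{j\ge0}\lambda^js_j,\qquad c_n=\sum_{j\ge0}\lambda^js_ns_{n+j}.
\]
These elements lie in the commutative $C^*$-algebra generated by the $s_j$, so they are normal. Also $\|a\|\le3$, and
\begin{equation}\label{tail}
a=\sum_{j<n}\lambda^js_j+\lambda^ns_nc_n.
\end{equation}
The terms of $c_n$ with $j$ odd are skew-adjoint. Hence
\[
\re c_n\ge1-\sum_{k\ge1}(4/9)^k=\tfrac15,
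\]
and so $\|e^{-tc_n}\|\le e^{-t/5}$ for $t\ge0$.

\subsection*{The element $b$}
The integral
\begin{equation}\label{int}
y_n=\int_0^\infty e^{-tc_n}\,s_nd_n\,e^{-tc_n}\,dt
\end{equation}
converges in norm, and $\|y_n\|\le\frac52\|d_n\|\le10\cdot2^{-n}\|x\|$. Integrating the derivative of the integrand gives $c_ny_n+y_nc_n=s_nd_n$. Since $c_n$ and $s_n$ commute with every $s_j$, the relations \eqref{rel} hold for $y_n$ too. So, by \eqref{tail},
\[
[a,y_n]=\lambda^n[s_nc_n,y_n]=\lambda^ns_n(c_ny_n+y_nc_n)=\lambda^nd_n.
\]
Therefore $b=\sum_{n\ge0}\lambda^{-n}y_n$ converges absolutely, and
\[
\|b\|\le10\|x\|\sum_{n\ge0}(3/4)^n=40\|x\|,\qquad [a,b]=\sum_{n\ge0}d_n=x.
\]
This proves Theorem~\ref{main}. \qed

\begin{rem}
The constants are not optimized. Any purely imaginary $\lambda$ with $\frac12<|\lambda|<\frac1{\sqrt2}$ would do: the lower bound makes $b$ converge, and the upper bound makes $\re c_n$ uniformly positive. Halving $\re x$ and $\im x$ in turn would only give $\|d_n\|=O(2^{-n/2})$, which leaves no room for $\lambda$. This is why Lemma~\ref{half} halves them together.
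\end{rem}

We now recover Theorem~2.5, Proposition~3.2 and Theorems~2.2 and~2.3 of \cite{DS}, in that order.

\begin{cor}[Dykema--Skripka]\label{cor}
\leavevmode
\begin{enumerate}
\item In any II$_1$ factor, every trace-zero normal element with purely atomic distribution is a commutator.
\item In any II$_1$ factor, every nilpotent element is a commutator.
\item In a Wright factor (a tracial ultraproduct of the algebras $M_n(\mathbb C)$), every trace-zero normal element is a commutator.
\item Every compactly supported Borel probability measure $\mu$ on $\mathbb C$ with mean zero is the distribution of a normal commutator in the hyperfinite II$_1$ factor.
\end{enumerate}
\end{cor}

\begin{proof}
Parts (1) and (3) are special cases of Theorem~\ref{main}.

For (2), let $x^k=0$, and for $1\le j\le k$ let $q_j\in M$ be the projection onto $\ker x^j\ominus\ker x^{j-1}$. Then $\sum_jq_j=1$ and $q_jxq_j=0$. So $\tau(x)=0$, and Theorem~\ref{main} applies.

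For (4), the factor contains a unital copy of $L^\infty[0,1]$ on which $\tau$ is the Lebesgue integral. Apply Theorem~\ref{main} to a function with distribution $\mu$.
\end{proof}

\section{A by-product for matrices}

This section is not needed for the results above. The proofs of Lemmas~\ref{anti} and~\ref{half} work unchanged in $M_n(\mathbb C)$ for even $n$, with the normalized trace. For odd $n$ we first set aside one vector.

\begin{thm}\label{mat}
Every traceless $x\in M_n(\mathbb C)$ equals $[a,b]$ for some $a,b\in M_n(\mathbb C)$ with $a$ normal, $\|a\|\le3$ and $\|b\|\le120\|x\|$.
\end{thm}

\begin{proof}
Keep $\lambda=2i/3$, and let $Q=\{\zeta:|\re\zeta|\le\frac95,\ |\im\zeta|\le\frac65\}$. This rectangle lies in the disc $|\zeta|\le3$. Moreover $\lambda Q=\{\zeta:|\re\zeta|\le\frac45,\ |\im\zeta|\le\frac65\}$, so $\pm1+\lambda Q\subset Q$. We prove by induction on $n$ that $x=[a,b]$ with $a$ normal, $\sigma(a)\subset Q$ and $\|b\|\le30w(x)$. By \eqref{width}, this suffices. For $n=1$ take $a=b=0$.

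Let $n\ge2$. If $n$ is even, put $p_0=0$. If $n$ is odd, choose a rank-one projection $p_0$ with $p_0xp_0=0$. This is possible because the numerical range of $x$ is convex and so contains $0$, the average of the diagonal entries. Let $p=1-p_0$. Compression does not increase width, so Lemma~\ref{half} gives $p=p_++p_-$ with $p_\pm xp_\pm$ traceless and of width at most $\frac12w(x)$. By induction, $p_\pm xp_\pm=[a_\pm,b_\pm]$ in the respective corners, with $a_\pm$ normal, $\sigma(a_\pm)\subset Q$ and $\|b_\pm\|\le15w(x)$. Put
\[
s=p_+-p_-,\qquad a=s+\lambda(a_++a_-).
\]
Then $a$ is normal and $\sigma(a)\subset Q$. The element $c=sa$ is normal, commutes with $s$, and satisfies $\re c\ge\frac15p$.

Let $d=p_+xp_-+p_-xp_+$. Formula \eqref{int}, applied to $c,s,d$ in the corner determined by $p$, gives $y$ with $[a,y]=d$ and $\|y\|\le\frac52\|x\|$. In that corner $a$ has an inverse $g$ with $\|g\|\le5$. So $z=gxp_0-p_0xg$ satisfies $[a,z]=pxp_0+p_0xp$ and $\|z\|\le5\|x\|$. Hence $b=\lambda^{-1}(b_++b_-)+y+z$ satisfies $[a,b]=x$, and
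\[
\|b\|\le\bigl(\tfrac32\cdot15+\tfrac52+5\bigr)w(x)=30w(x).\qedhere
\]
\end{proof}

\end{document}
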